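# Effective interface conditions for several cell populations with different mobilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several cell populations, driven by a common pressure through Darcy's law, cross a thin membrane whose permeability depends on the population. We let the thickness tend to zero and prove convergence, along subsequences, to the effective problem obtained formally by Giverso, Lorenzi and Preziosi. The result holds in every dimension, for bounded data with vacuum, and for any number of populations, provided that at most two distinct mobilities occur in each tissue. The membrane may be periodically heterogeneous, and it may be impermeable to some populations. For two populations there is no restriction on the mobilities, and we obtain a Kedem–Katchalsky law for each of them. The proof combines a microlocal compactness argument in the tissues with a corrector and an energy argument in the membrane.

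## 1 Introduction

We consider $N$ populations with densities $u_1,\dots,u_N$ in a cylinder $\Omega=\Sigma\times(-L,L)\subset\mathbb R^d$, $d\ge1$. A membrane $\Omega_{2,\varepsilon}=\Omega\cap\{|x_d|<\varepsilon/2\}$ separates a lower tissue $\Omega_{1,\varepsilon}$ from an upper tissue $\Omega_{3,\varepsilon}$. All cells feel the pressure $p=P(\rho)$ generated by the total density $\rho=\sum_nu_n$, and

$$
\begin{cases}
\partial_tu_n+\nabla\cdot F_n=u_nG_n(\rho)&\text{in }(0,T)\times\Omega,\\
F_n=-\omega_\varepsilon\,(\mu_nu_n\nabla p+\delta\nabla u_n)&\text{in }(0,T)\times\Omega,\\
F_n\cdot\boldsymbol n=0&\text{on }(0,T)\times\partial\Omega.
\end{cases}\tag{1}
$$

The coefficients are

$$
\omega_\varepsilon=1,\quad\mu_n=\mu_{n,i}\quad\text{in }\Omega_{i,\varepsilon},\ i=1,3,\qquad\qquad
\omega_\varepsilon=\varepsilon A(x/\varepsilon),\quad\mu_n=\kappa_{n,\varepsilon}(t,x)\quad\text{in }\Omega_{2,\varepsilon}.
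$$

The function $A$ describes the microstructure of the membrane, and $\kappa_{n,\varepsilon}$ measures the ability of population $n$ to cross it. Because (1) is posed on all of $\Omega$, it includes the continuity of the pressure and of the normal fluxes on both faces of the membrane. The model of interest has $\delta=0$. The parameter $\delta>0$ adds a small random motility, which may vanish at any rate relative to $\varepsilon$.

As $\varepsilon\to0$ the membrane shrinks to $\Gamma=\Sigma\times\{0\}$, which separates two domains $\tilde\Omega_1$ and $\tilde\Omega_3$. We derive the *effective problem*

$$
\begin{cases}
\partial_t\tilde u_n-\mu_{n,i}\nabla\cdot(\tilde u_n\nabla\tilde p)=\tilde u_nG_n(\tilde\rho)&\text{in }\tilde\Omega_i,\ i=1,3,\\[2pt]
j_n=-\mu_{n,1}(\tilde u_n\partial_d\tilde p)_{|x_d=0^-}=-\mu_{n,3}(\tilde u_n\partial_d\tilde p)_{|x_d=0^+}&\text{on }\Gamma,\\[2pt]
\sum_nj_n/\tilde\kappa_n=-[\![\Pi(\tilde\rho)]\!]&\text{on }\Gamma.
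\end{cases}\tag{2}
$$

Here $\Pi(\rho)=\int_0^\rho sP'(s)\,ds$ and $[\![w]\!]=w_{|x_d=0^+}-w_{|x_d=0^-}$. The effective permeabilities $\tilde\kappa_n$ are defined in Section 2.

**Motivations and previous works.** A carcinoma becomes invasive when its cells cross the basement membrane. A tumour contains cells of different motility and deformability, so the membrane acts selectively. Replacing it by an interface avoids resolving a very thin layer, but requires the correct transmission conditions.

For linear diffusion, the thin layer limit goes back to Sanchez-Palencia [21] and gives the conditions of Kedem and Katchalsky [13]. Heterogeneous layers are treated in [17]. For one population obeying Darcy's law, the nonlinear conditions were found formally by Chaplain, Giverso, Lorenzi and Preziosi [3]. Ciavolella, David and Poulain [4] justified them for $P(\rho)=\rho^\gamma$.

Giverso, Lorenzi and Preziosi [10, Proposition 2.1, Case 2] then derived (2) formally, with $A\equiv1$. Both [4] and [10] leave its justification open. The proof in [4] uses an $L^1$ bound on the time derivative, which comes from the scalar structure of the equation.

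For systems, both factors of $u_n\nabla p$ may oscillate. When the mobilities are equal, $\rho$ solves a porous medium equation and $\nabla p$ is compact [11, 20, 5]. When they differ, the equation for $\rho$ has an oscillating coefficient. Results in this case, all without a membrane, include:

- segregated one-dimensional solutions [2];
- local classical solutions [6];
- measure-valued solutions [12];
- Elbar's global existence theorem for two populations in one dimension [7] (see also [22] for different drifts).

Elbar uses a family of entropies together with the one-dimensional div–curl lemma. The entropies in our Lemma 3.2 are Kruzhkov-type counterparts of that family.

**Outline of the paper.** Section 2 lists the assumptions and Section 3 contains the estimates.

Section 4.1 proves compactness of $\nabla p$ in the tissues, using the H-measures of Tartar [23] and Gérard [9]. As in Panov's work [18] and in kinetic formulations [15], they are indexed by the level $s$ of the entropy. At each frequency, the transport symbol vanishes for one value of $s$. In the scalar theory this resonant level is negligible, whereas here it supplies the decisive identity. That identity gives a sign to a quantity of the form $h(1-h)$, familiar from [19], and Bessel's inequality gives the opposite sign.

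Section 4.2 identifies the interface conditions, using a corrector version of the test functions of [21, 4]. Solutions of (1) are constructed in Appendix A. Our main result is the following.

**Theorem 1.1 (Convergence to the effective problem).** *Let the assumptions of Section 2 hold. Let $(u_{n,k})$ be weak solutions of (1) with $\varepsilon_k\to0$ and $0<\delta_k\to0$. Along a subsequence,*

$$
u_{n,k}\overset{*}{\rightharpoonup}\tilde u_n\ \text{in }L^\infty(\Omega_T),\qquad\rho_k\to\tilde\rho\ \text{in }L^2(\Omega_T),\qquad\nabla p_k\to\nabla\tilde p\ \text{in }L^2_{\rm loc}\big((0,T)\times(\Omega\setminus\Gamma)\big),
$$

*where $\tilde p=P(\tilde\rho)\in L^2(0,T;H^1(\Omega\setminus\Gamma))$. There are $j_n\in L^2(\Gamma_T)$ with the following properties.*

*(i) For every $w$ that vanishes at $t=T$ and is $C^1$ up to the boundary on each side of $\Gamma$,*

$$
-\iint_{\Omega_T}\tilde u_n\partial_tw+\sum_{i=1,3}\mu_{n,i}\int_0^T\!\!\int_{\tilde\Omega_i}\tilde u_n\nabla\tilde p\cdot\nabla w-\iint_{\Gamma_T}j_n[\![w]\!]=\iint_{\Omega_T}\tilde u_nG_n(\tilde\rho)w+\int_\Omega u_n^0w(0).\tag{3}
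$$

*(ii) Almost everywhere on the part of $\Gamma_T$ where all the $\tilde\kappa_n$ are positive,*

$$
\sum_n\frac{j_n}{\tilde\kappa_n}=-[\![\Pi(\tilde\rho)]\!].\tag{4}
$$

*(iii) Almost everywhere on $\Gamma_T$, we have $j_n=0$ if $\tilde\kappa_n=0$, and*

$$
\sum_{n:\,\tilde\kappa_n>0}\frac{j_n^2}{\tilde\kappa_n}\le-[\![\Pi(\tilde\rho)]\!]\sum_nj_n.\tag{5}
$$

*(iv) If $N=2$, there are measurable $\vartheta_1,\vartheta_2\ge0$ with $\vartheta_1+\vartheta_2=1$ such that*

$$
j_n=-\tilde\kappa_n\,\vartheta_n\,[\![\Pi(\tilde\rho)]\!],\qquad n=1,2.\tag{6}
$$

*The same conclusions hold with $\delta_k=0$ for the vanishing viscosity solutions of Theorem A.2.*

For positive permeabilities, (i) and (ii) are the weak formulation of (2). In particular, (2) has a global weak solution. Statements (iii) and (iv) give more than this weak formulation: no population crosses where the pressure is continuous, and two populations never cross in opposite directions. Section 5 describes what remains open.

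## 2 Assumptions and notations

The section $\Sigma\subset\mathbb R^{d-1}$ is a bounded Lipschitz domain, or a point if $d=1$. We write $\Omega_T=(0,T)\times\Omega$ and $\Gamma_T=(0,T)\times\Gamma$. We take $\varepsilon<\min(1,L)$ and $\delta\le1$. For some $u_H>0$ we assume

$$
P\in C^1([0,u_H])\text{ is strictly increasing},\qquad P(0)=0,\tag{A-P}
$$

$$
G_n\in C([0,u_H]),\qquad G_n(u_H)\le0,\tag{A-G}
$$

$$
u_n^0\ge0\text{ is measurable},\qquad\sum_nu_n^0\le u_H.\tag{A-data}
$$

The tissue mobilities $\mu_{n,i}$ are positive constants, and

$$
\{\mu_{1,i},\dots,\mu_{N,i}\}\text{ has at most two elements for each }i=1,3.\tag{A-mob}
$$

This is automatic for $N=2$. The populations may be grouped differently in the two tissues.

No such condition is imposed in the membrane. Along the sequence considered, we require only that

$$
0\le\kappa_{n,\varepsilon}\in C(\overline{\Omega_T}),\qquad\kappa_{n,\varepsilon}\to\kappa_n\text{ uniformly}.\tag{A-perm}
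$$

The function $A$ is measurable on $Y=\mathbb T^{d-1}\times(-\frac12,\frac12)$, with $\mathbb T=\mathbb R/\mathbb Z$, and lies between two positive constants. Let $\chi\in H^1(Y)$ solve $\nabla\cdot(A\nabla\chi)=0$, with $\chi=0$ on the lower face and $\chi=1$ on the upper face. Then $0\le\chi\le1$. We set

$$
A^*=\int_YA|\nabla\chi|^2,\qquad\tilde\kappa_n=A^*\,\kappa_{n|\Gamma_T}.
$$

For $A\equiv1$ one has $A^*=1$.

**Notations.** Let $\theta_n=u_n/\rho$, with $\theta_n=1/N$ where $\rho=0$. Put

$$
E=-\nabla\Pi(\rho)=-\rho\nabla p,\qquad m=\sum_n\mu_n\theta_n,\qquad R=\sum_nu_nG_n(\rho),\qquad H(\rho)=\int_0^\rho\Pi(s)\,ds.
$$

Writing $\omega=\omega_\varepsilon$, we have

$$
F_n=\omega(\mu_n\theta_nE-\delta\nabla u_n),\qquad F:=\sum_nF_n=\omega(mE-\delta\nabla\rho),\qquad\partial_t\rho+\nabla\cdot F=R.\tag{7}
$$

In particular, $F\cdot E\ge\omega m|E|^2$.

A ball $D\subset\Omega$ is *admissible* for a family of solutions if, on $D$, the coefficients $\omega$ and $\mu_n$ do not vary along the family and each $\mu_n$ is a positive constant. For small $\varepsilon$, this includes any given ball compactly contained in $\Omega\setminus\Gamma$. Constants $C$ are uniform along the family.

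**Definition 2.1 (Weak solutions).** A weak solution of (1) consists of functions $u_n\ge0$ with $\rho\le u_H$ and $p,\ \delta u_n\in L^2(0,T;H^1(\Omega))$, such that

$$
-\iint_{\Omega_T}(u_n\partial_t\psi+F_n\cdot\nabla\psi)=\iint_{\Omega_T}u_nG_n(\rho)\psi+\int_\Omega u_n^0\psi(0)\tag{8}
$$

for all $\psi\in H^1(\Omega_T)$ with $\psi(T)=0$.

## 3 A priori estimates

In Lemmas 3.1 and 3.2 we take $\delta>0$. Then $u_n\in L^2(0,T;H^1)$ and $\partial_tu_n\in L^2(0,T;(H^1)')$, so Lipschitz functions of the densities are valid test functions.

**Lemma 3.1 (A priori estimates).** *Weak solutions satisfy the following bounds.*

*(i) $\iint_{\{\rho\le r\}}\omega m|\nabla p|^2\le CP(r)$ for $0<r\le u_H$.*

*(ii) $\iint_{\Omega_T}\big(\delta^2\omega|\nabla u_n|^2+|F_n|^2/\omega\big)\le C$.*

*(iii) If $D$ is admissible and $\varphi\in C_c^\infty((0,T)\times D)$, then*

$$
\iint\varphi^2\Big(\nabla p\cdot\nabla\rho+\delta\frac{|\nabla\rho|^2}{\rho}\mathbf 1_{\{\rho>0\}}+\delta\sum_n|\nabla u_n|^2\Big)\le C_\varphi.
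$$

*Proof.* **(i)** For $0<\lambda<1$, test the equation for $\rho$ with

$$
\Psi(\rho)=-\int_{\min(\rho,r)}^r\frac{P'(s)}{s+\lambda}\,ds.
$$

Both $\rho|\Psi(\rho)|$ and $\int_0^\rho|\Psi|$ are at most $P(r)$, and $|R|\le C\rho$. Dropping the nonnegative viscous term, we obtain

$$
\iint_{\{\rho<r\}}\omega m\frac{\rho}{\rho+\lambda}|\nabla p|^2\le CP(r).
$$

Let $\lambda\to0$, and recall that $\nabla\rho=0$ almost everywhere on each level set of $\rho$.

**(ii)** Test the equation for $u_n$ with $\delta u_n$. Since $\mu_n^2u_n^2\le Cm$, Young's inequality and (i) give the first bound. The second follows from the definition of $F_n$.

**(iii)** Test the equation for $u_n$ with $\varphi^2\mu_n^{-1}\log(u_n+\lambda)$ and sum over $n$. The functions $z\log z$ and $z\log^2z$ are bounded on $(0,u_H+1]$. Hence the time and reaction terms are bounded, and the terms containing $\nabla\varphi$ are controlled by (i) and Young's inequality. This gives

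$$
\sum_n\iint\varphi^2\omega\Big(\frac{u_n}{u_n+\lambda}\nabla p\cdot\nabla u_n+\frac{\delta}{2\mu_n}\frac{|\nabla u_n|^2}{u_n+\lambda}\Big)\le C_\varphi.
$$

Use $|\nabla\rho|^2/(\rho+N\lambda)\le\sum_n|\nabla u_n|^2/(u_n+\lambda)$ and let $\lambda\to0$. ∎

Suppose now that the mobilities take exactly two values $\mu>\nu$ on an admissible ball. Let $\theta$ be the sum of the $\theta_n$ with $\mu_n=\mu$. Then

$$
m=M(\theta),\qquad M(s):=\nu+(\mu-\nu)s.
$$

For $\alpha,\rho>0$, define $s_\alpha(\rho)\in(0,1)$ by

$$
s_\alpha(1-s_\alpha)^{-\mu/\nu}=\alpha\rho^{\mu/\nu-1},
$$

and put $s_\alpha(0)=0$. For each $\rho>0$, the map $\alpha\mapsto s_\alpha(\rho)$ is a homeomorphism of $(0,\infty)$ onto $(0,1)$.

**Lemma 3.2 (A family of entropies).** *Fix $\alpha>0$ and $1<q<1+1/d$. Along any sequence of solutions with $\delta\to0$, the distributions*

$$
\partial_t\big[\rho\,(\theta-s_\alpha(\rho))_+\big]+\nabla\cdot\Big[\frac{\omega\mu\nu}{M(s_\alpha(\rho))}(\theta-s_\alpha(\rho))_+E\Big]\tag{9}
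$$

*are precompact in $W^{-1,q}_{\rm loc}((0,T)\times D)$.*

*Proof.* Write $s=s_\alpha(\rho)$ and $K(\rho)=\rho s$, so that $K=\alpha(\rho-K)^{\mu/\nu}$. Differentiation gives

$$
K'=\frac{\mu s}{M(s)}\in(0,1),\qquad\rho s'=K'-s,\qquad|K''|\le\frac C\rho.
$$

By Lemma 3.1(iii), the function $K''(\rho)F\cdot\nabla\rho$, taken to be zero where $\rho=0$, is bounded in $L^1_{\rm loc}$. Apply the chain rule to $K(\rho+\lambda)$ and let $\lambda\to0$. Dominated convergence yields

$$
\partial_tK(\rho)+\nabla\cdot(K'F)=K''F\cdot\nabla\rho+K'R.
$$

Subtract this from the equation for $\rho\theta$, and use the identity

$$
\mu\theta-K'M(\theta)=\frac{\mu\nu(\theta-s)}{M(s)}.
$$

The function $y=\rho\theta-K(\rho)$ then satisfies

$$
\partial_ty+\nabla\cdot(yB-\delta\omega\nabla y)=f,\qquad B=-\frac{\omega\mu\nu}{M(s)}\nabla p,
$$

with $B$ bounded in $L^2$ and $f$ bounded in $L^1_{\rm loc}$.

Let $S_\lambda$ be smooth and convex, with $S_\lambda=0$ on $(-\infty,0]$, $S_\lambda'=1$ on $[\lambda,\infty)$ and $S_\lambda''\le2/\lambda$. Since $y\in L^\infty\cap L^2(0,T;H^1(D))$, mollification in $(t,x)$ justifies multiplying the equation by $S_\lambda'(y)$. We get

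$$
\partial_tS_\lambda(y)+\nabla\cdot\big(S_\lambda'(y)(yB-\delta\omega\nabla y)\big)\le|f|+yS_\lambda''(y)B\cdot\nabla y.
$$

As $\lambda\to0$, the factor $yS_\lambda''(y)$ stays bounded and tends to zero pointwise. Therefore

$$
\partial_ty_++\nabla\cdot(y_+B-\delta\omega\nabla y_+)\le|f|.
$$

The difference of the two sides is a nonnegative measure. Testing with a cutoff shows that its mass is locally bounded, uniformly along the sequence. Locally bounded sets of measures are precompact in $W^{-1,q}_{\rm loc}$. Finally, $\delta\nabla y_+\to0$ in $L^2_{\rm loc}$ by Lemma 3.1(iii). ∎

We also need an energy identity that applies to limits. Its proof is the usual convexity argument, as in [1].

**Lemma 3.3 (Energy identity).** *Let $0\le\rho\le u_H$ satisfy $\Pi=\Pi(\rho)\in L^2(0,T;H^1(\Omega\setminus\Gamma))$, and put $E=-\nabla\Pi$ off $\Gamma$. Suppose that $F,R,j$ are square integrable and that*

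$$
-\iint(\rho\,\partial_tw+F\cdot\nabla w)-\iint_{\Gamma_T}j[\![w]\!]=\iint Rw
$$

*for all $w\in H^1((0,T)\times(\Omega\setminus\Gamma))$ vanishing near $t=0$ and $t=T$. Then, for $0\le\varphi\in C_c^\infty(\Omega_T)$,*

$$
\iint\varphi F\cdot E-\iint_{\Gamma_T}\varphi j[\![\Pi]\!]=\iint\big(H(\rho)\partial_t\varphi+\Pi F\cdot\nabla\varphi+\varphi\Pi R\big).\tag{10}
$$

*Suppose instead that $O\subset\Omega$ is open, $\Pi\in L^2(0,T;H^1(O))$, and $\partial_t\rho+\nabla\cdot F=R$ in $(0,T)\times O$. Then (10) holds without the interface term, for $\varphi$ supported in $(0,T)\times O$.*

*Proof.* Take $w(t)=\lambda^{-1}\int_{t-\lambda}^t\varphi\Pi$, with $|\lambda|$ small. The time term equals

$$
\iint\varphi\,\Pi(\rho(t))\,\frac{\rho(t+\lambda)-\rho(t)}\lambda.
$$

By convexity of $H$, this is at most $\lambda^{-1}\iint\varphi\,[H(\rho(t+\lambda))-H(\rho(t))]$ when $\lambda>0$, and at least that quantity when $\lambda<0$. Letting $\lambda\to0^\pm$ gives the two inequalities in (10). ∎

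## 4 Limit $\varepsilon\to0$

### 4.1 Compactness in the tissues

**Proposition 4.1.** *Consider solutions with $0<\delta_k\to0$ and an admissible ball $D$. Suppose that $\rho_k\overset*\rightharpoonup\rho$ on $U=(0,T)\times D$. Then $\rho_k\to\rho$ in $L^2(U)$. If the mobilities take at most two values on $D$, then also $\nabla p_k\to\nabla P(\rho)$ in $L^2_{\rm loc}(U)$.*

*Proof.* The limits are prescribed, so we may pass to subsequences freely. An overline denotes a weak limit.

*Step 1. Total density and energy.* By Lemma 3.1, $\partial_t\rho_k$ is bounded in $L^2(0,T;H^{-1}(D))$ and $p_k$ is bounded in $L^2(0,T;H^1(D))$. The Aubin–Lions lemma gives $\rho_k\to\rho$ in $L^2(0,T;H^{-1}(D))$. Thus

$$
\iint\varphi(\rho_k-\rho)\big(P(\rho_k)-P(\rho)\big)\to0\qquad\text{for }\varphi\in C_c^\infty(U).
$$

Since $P$ is strictly increasing, $\rho_k\to\rho$ in $L^2(U)$, and we may assume convergence almost everywhere. It follows that $E_k\rightharpoonup E:=-\nabla\Pi(\rho)$ in $L^2(U)$.

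Let $\Phi$ be the weak limit of $m_kE_k$. By Lemma 3.1(iii), $F_k\rightharpoonup\omega\Phi$. Apply (10), without the interface term, to $\rho_k$ and to $\rho$. The right-hand sides converge, so

$$
\limsup_k\iint\varphi\,\omega m_k|E_k|^2\le\iint\varphi\,\omega\,\Phi\cdot E,\qquad0\le\varphi\in C_c^\infty(U).\tag{11}
$$

It suffices to prove

$$
\Phi=\overline m\,E.\tag{12}
$$

Indeed, expanding the square and using (11) and (12) gives $\iint\varphi\,\omega m_k|E_k-E|^2\to0$. Hence $E_k/\max(\rho_k,r)$ converges in $L^2_{\rm loc}(U)$ for each $r>0$. By Lemma 3.1(i), its $L^2$ distance from $-\nabla p_k$ is at most $C\sqrt{P(r)}$. Letting $r\to0$ gives the compactness of $\nabla p_k$.

If there is only one mobility, (12) is immediate. From now on there are two, $\mu>\nu$, and $\theta_k$ denotes the fraction of cells with mobility $\mu$. We fix $q$ as in Lemma 3.2, so that $q<2$.

*Step 2. Removing concentrations.* We truncate as in [8]. We may assume that

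$$
c(l)=\lim_k\iint_{\{|E_k|\le l\}}|E_k|^2
$$

exists for every integer $l$. Choose $l_k\to\infty$ so slowly that $\iint_{\{|E_k|\le l_k\}}|E_k|^2\to\sup_lc(l)$, and set

$$
a_k=E_k\mathbf 1_{\{|E_k|\le l_k\}}-E.
$$

Then $|a_k|^2$ is equi-integrable, and

$$
a_k\rightharpoonup0\ \text{in }L^2,\qquad E_k-E-a_k\to0\ \text{in }L^q,\qquad\operatorname{curl}_xa_k\to0\ \text{in }W^{-1,q}.\tag{13}
$$

On $\{\rho=0\}$ we have $E_k=-\rho_k\nabla p_k\to0$ in $L^q$. On this set, therefore, $E=0$ and $a_k\to0$ in $L^2$.

Write $a=(a_k)$ and $\theta=(\theta_k)$ for the sequences. We have $|E+a_k|\le|E_k|$ and $M(\theta_k)(E+a_k)\rightharpoonup\Phi$. Thus (11) implies

$$
\overline{M(\theta)(E+a)\cdot a}\le0\quad\text{a.e. in }U.\tag{14}
$$

Moreover, (12) is equivalent to $\overline{\theta a}=0$.

*Step 3. H-measures.* Consider the scalar sequences $\varphi\,S(\theta_k)$ and $\varphi\,S(\theta_k)a_k^j$, with $\varphi\in C_c(U)$, $S\in C([0,1])$ and $1\le j\le d$. Let $\mathcal S$ be the closure of their span for the seminorm $\limsup_k\|f_k\|_{L^2(U)}$.

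This space is separable, and its elements have equi-integrable squares. It contains the sequences that do not depend on $k$. It is stable under multiplication by $c\in L^\infty(U)$. If $f\in\mathcal S$ is uniformly bounded and $c\in L^2(U)$, then also $cf\in\mathcal S$.

We use two results of Tartar [23, Theorems 1.1 and 1.6]; see also [9]. Let $\zeta=(\tau,\xi)$ be the frequency dual to $(t,x)$, and let $\partial_0=\partial_t$.

- *Existence.* Given finitely many weakly convergent sequences in $L^2(U)$, there is, along a subsequence, a Hermitian nonnegative matrix of measures $\mathfrak h[f,g]$ on $U\times\mathbb S^d$ such that
$$
\int\varphi_1\varphi_2\psi\,d\mathfrak h[f,g]=\lim_k\Big\langle\psi\Big(\frac{\zeta}{|\zeta|}\Big)\mathcal F\big(\varphi_1(f_k-\overline f)\big),\ \mathcal F\big(\varphi_2(g_k-\overline g)\big)\Big\rangle_{L^2}.
$$
Here $\varphi_1,\varphi_2\in C_c(U)$ are real, $\psi\in C(\mathbb S^d)$, and $\mathcal F$ is the unitary Fourier transform.
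- *Localisation.* If $\sum_{j=0}^d\partial_j(f^j_k-\overline{f^j})\to0$ in $H^{-1}_{\rm loc}$, then $\sum_j\zeta_j\mathfrak h[f^j,g]=0$.

By a diagonal argument, $\overline f$, $\overline{fg}$ and $\mathfrak h[f,g]$ exist for all $f,g\in\mathcal S$.

For sequences in $\mathcal S$, localisation only requires precompactness in $W^{-1,q}_{\rm loc}$. This is a variant of Murat's lemma [16]. To prove it, take $\varphi\in C_c^\infty(U)$ and put

$$
z_k=(1-\Delta_{t,x})^{-1/2}\operatorname{div}_{t,x}\big(\varphi(f_k-\overline f)\big).
$$

Then $z_k\to0$ in $L^q(\mathbb R^{d+1})$. The operator $(1-\Delta)^{-1/2}\operatorname{div}$ is bounded on $L^2$ and on $L^4$. By equi-integrability, for each $\lambda>0$ we can therefore write $z_k$ as a sequence bounded in $L^4$ plus one of $L^2$ norm at most $\lambda$. Hence

$$
\|z_k\|_2^2\le\|z_k\|_q^q+C_\lambda\big|\{|z_k|>1\}\big|^{1/2}+2\lambda^2,
$$

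and $z_k\to0$ in $L^2$, as required.

Let $\mathfrak h=\sum_j\mathfrak h[a^j,a^j]$. Its projection on $U$ is $\overline{|a|^2}\,dt\,dx$. Functions of $(t,x)$ defined almost everywhere are thus defined $\mathfrak h$-almost everywhere. By Step 2, $\rho>0$ holds $\mathfrak h$-almost everywhere.

For $f\in\mathcal S^d$, the Cauchy–Schwarz inequality for the matrix of measures shows that

$$
\operatorname{Re}\sum_j\mathfrak h[f^j,a^j]=\pi(f)\,\mathfrak h
$$

for some $\pi(f)\in L^2(\mathfrak h)$, whose squared norm is at most the mass of $\sum_j\mathfrak h[f^j,f^j]$. Plancherel's identity and equi-integrability then give

$$
\int\pi(f)\,d\mathfrak h=\lim_k\iint f_k\cdot a_k,\qquad\quad\int\pi(f)^2\,d\mathfrak h+\|\overline f\|_2^2\le\lim_k\|f_k\|_2^2.\tag{15}
$$

The map $\pi$ is linear, satisfies $\pi(a)=1$, and vanishes on sequences independent of $k$. Also,

$$
\pi(cf)=c\,\pi(f)\tag{16}
$$

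for $c\in L^\infty(U)$, and for $c\in L^2(U)$ if $f$ is uniformly bounded. For $c\in C_c(U)$ this follows from the definition. The other cases follow by approximation, using (15).

For scalar $\eta\in\mathcal S$, define the vector $\boldsymbol b(\eta)=(\pi(\eta e_j))_{1\le j\le d}$. Localisation of the curl in (13) gives $\xi_l\mathfrak h[\eta,a^j]=\xi_j\mathfrak h[\eta,a^l]$. In particular, $\boldsymbol b(\eta)$ is parallel to $\xi$ wherever $\xi\ne0$.

Suppose that $Q\in\mathcal S^d$ and that $\partial_t\eta_k+\nabla\cdot Q_k$ is precompact in $W^{-1,q}_{\rm loc}$. Localisation gives $\tau\mathfrak h[\eta,a^j]+\sum_l\xi_l\mathfrak h[Q^l,a^j]=0$. Using the curl relation in the sum and taking real parts, we obtain

$$
\tau\,\boldsymbol b(\eta)+\pi(Q)\,\xi=0\qquad\mathfrak h\text{-a.e.}\tag{17}
$$

*Step 4. A Bessel inequality.* For $s\in[0,1]$, set

$$
g(s)=\pi\big((\theta-s)_+a\big),\qquad b(s)=\boldsymbol b\big((\theta-s)_+\big),\qquad V(s)=\overline{(\theta-s)_+a}.
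$$

By (15), these are Lipschitz functions of $s$ with values in Hilbert spaces. Hence they are integrals of their derivatives. By Fubini's theorem, we can choose $g$ and $b$ absolutely continuous in $s$ at $\mathfrak h$-almost every point. We write

$$
g(s)=\int_s^1h(r)\,dr,\qquad\sigma=g(0)=\pi(\theta a).
$$

For $s<s'$, the function $S(\theta)=\big((\theta-s)_+-(\theta-s')_+\big)/(s'-s)$ takes values in $[0,1]$. Thus $S^2\le S$, and (15) gives

$$
\int\pi(S(\theta)a)^2\,d\mathfrak h+\big\|\overline{S(\theta)a}\big\|_2^2\le\int\pi(S(\theta)a)\,d\mathfrak h.
$$

Letting $s'\downarrow s$, we find $\|V'(s)\|_2^2\le\int\big(h(s)-h(s)^2\big)\,d\mathfrak h$ for almost every $s$. Since $V(0)=\overline{\theta a}$ and $V(1)=0$,

$$
\|\overline{\theta a}\|_2^2\le\int I\,d\mathfrak h,\qquad I:=\int_0^1h(1-h)\,ds.\tag{18}
$$

The function $h$ need not take values in $[0,1]$. However, expanding $\int_0^1(h-\mathbf 1_{\{s<c\}})^2\,ds\ge0$ gives the pointwise bound

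$$
I\le2g(c)+c-\sigma\qquad\text{for every }c\in[0,1].\tag{19}
$$

The choices $c=0$ and $c=1$ give $I\le\sigma$ and $I\le1-\sigma$.

*Step 5. The resonant level.* Fix $\alpha>0$ and let $s=s_\alpha(\rho(t,x))$, where $\rho$ is the limit density. Consider

$$
\eta_k=\rho(\theta_k-s)_+,\qquad Q_k=\frac{\omega\mu\nu}{M(s)}(\theta_k-s)_+(E+a_k).
$$

These differ from the density and flux in (9) by terms that tend to zero in $L^q$. On $\{\rho>0\}$ this follows from (13) and $s_\alpha(\rho_k)\to s$. On $\{\rho=0\}$ it follows from $\rho_k,E_k\to0$. Thus (17) applies.

The functions $g$ and $b$ can be evaluated at a measurable level $s(t,x)$:

$$
\pi\big((\theta-s(t,x))_+a\big)=g(s(t,x)),\qquad\boldsymbol b\big((\theta-s(t,x))_+\big)=b(s(t,x)).
$$

For simple functions $s$, this is (16). In general, approximate $s$ uniformly by simple functions. The left-hand sides converge in $L^2(\mathfrak h)$ by (15), and the right-hand sides converge pointwise.

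Consequently, (17) reads

$$
\frac{\tau\rho M(s)}{\omega\mu\nu}\,b(s)+\big(E\cdot b(s)+g(s)\big)\xi=0.\tag{20}
$$

Let $\alpha$ range over the positive rationals. Where $\rho>0$, the corresponding levels are dense in $[0,1]$. By continuity, at $\mathfrak h$-almost every point, (20) holds for *all* $s\in[0,1]$.

We claim that

$$
(\mu-\nu)I\le\pi\big(M(\theta)(E+a)\big)\qquad\mathfrak h\text{-a.e.}\tag{21}
$$

By (16), the right-hand side equals $(\mu-\nu)E\cdot b(0)+M(\sigma)$.

Suppose first that $\xi=0$. Then $|\tau|=1$, and (20) gives $b(0)=0$. The claim follows from $(\mu-\nu)I\le(\mu-\nu)\sigma\le M(\sigma)$.

Suppose next that $\xi\ne0$. By (7) and Lemma 3.1(iii), we may apply (17) to $\eta=\rho$ and $Q=\omega M(\theta)(E+a)$. Since $\boldsymbol b(\rho)=0$, this gives

$$
(\mu-\nu)E\cdot b(0)+M(\sigma)=0.\tag{22}
$$

It remains to show that $I\le0$. Write $b(s)=\beta(s)\xi$, with $\beta$ continuous. Then (20) becomes

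$$
g(s)=-\ell(s)\beta(s),\qquad\ell(s):=\frac{\tau\rho M(s)}{\omega\mu\nu}+E\cdot\xi.\tag{23}
$$

The affine functions $\ell(s)\beta(0)$ and $s-\sigma$ agree at $s=0$, by (23). They also agree at $s=-\nu/(\mu-\nu)$, the zero of $M$, by (22). They are therefore equal, so $\beta(0)\ne0$ and $\ell(\sigma)=0$.

If $\sigma\in[0,1]$, then (23) gives $g(\sigma)=0$, and (19) with $c=\sigma$ gives $I\le0$. Otherwise, $I\le\min(\sigma,1-\sigma)<0$. This proves (21).

Finally, (18), (21), (15) and (14) give

$$
(\mu-\nu)\|\overline{\theta a}\|_2^2\le\int\pi\big(M(\theta)(E+a)\big)\,d\mathfrak h=\iint_U\overline{M(\theta)(E+a)\cdot a}\le0.
$$

Thus $\overline{\theta a}=0$, which proves (12). ∎

### 4.2 Test functions and passage to the limit

We write $\varepsilon=\varepsilon_k$ and $\Lambda_\varepsilon=(0,T)\times\Omega_{2,\varepsilon}$. Extend $\chi$ by $0$ below $Y$ and by $1$ above it, and put

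$$
\chi_\varepsilon(x)=\chi(x/\varepsilon),\qquad Z_\varepsilon=\omega_\varepsilon\nabla\chi_\varepsilon.
$$

In the membrane, $Z_\varepsilon=(A\nabla\chi)(x/\varepsilon)$. Periodic averaging gives

$$
\iint_{\Lambda_\varepsilon}\varphi\,\omega_\varepsilon|\nabla\chi_\varepsilon|^2\to A^*\iint_{\Gamma_T}\varphi,\qquad\varphi\in C(\overline{\Omega_T}).\tag{24}
$$

*Proof of Theorem 1.1.* Assume first that $\delta_k>0$.

*Step 1. The tissues.* Extract a subsequence such that $u_{n,k}\overset*\rightharpoonup\tilde u_n$ in $L^\infty(\Omega_T)$ and $F_{n,k}\rightharpoonup\tilde F_n$ in $L^2(\Omega_T)$. Apply Proposition 4.1 to every ball compactly contained in $\Omega\setminus\Gamma$. This gives the strong convergences in the theorem.

Lemma 3.1(i) gives $\tilde p\in L^2(0,T;H^1(\Omega\setminus\Gamma))$. By Lemma 3.1(iii), the viscous fluxes vanish locally. Hence

$$
\tilde F_n=-\mu_{n,i}\tilde u_n\nabla\tilde p\quad\text{in }(0,T)\times\tilde\Omega_i.\tag{25}
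$$

*Step 2. Continuity of the fluxes.* For $\varphi\in C(\overline{\Omega_T})$, define

$$
J_{n,k}(\varphi)=\iint_{\Lambda_\varepsilon}\varphi\,F_{n,k}\cdot\nabla\chi_\varepsilon.
$$

Lemma 3.1(ii), (24) and the Cauchy–Schwarz inequality show that these measures are uniformly bounded, and that

$$
\limsup_k|J_{n,k}(\varphi)|\le C\|\varphi\|_{L^2(\Gamma_T)}.
$$

Along a subsequence, therefore, $J_{n,k}(\varphi)\to\iint_{\Gamma_T}j_n\varphi$ for some $j_n\in L^2(\Gamma_T)$.

Let $w$ be as in (i). Extend its restrictions to the two sides of $\Gamma$ to functions $w_1,w_3\in C^1(\overline{\Omega_T})$ vanishing at $t=T$. In (8), take

$$
\psi=(1-\chi_\varepsilon)w_1+\chi_\varepsilon w_3.
$$

The functions $\psi$, $\partial_t\psi$ and $(1-\chi_\varepsilon)\nabla w_1+\chi_\varepsilon\nabla w_3$ converge strongly in $L^2$ to $w$, $\partial_tw$ and the piecewise gradient of $w$. Also $\psi(0)\to w(0)$. The remaining term is $-J_{n,k}(w_3-w_1)$, which tends to $-\iint_{\Gamma_T}j_n[\![w]\!]$. Together with (25), this proves (3).

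*Step 3. The jump condition.* We use the following lemma, whose proof is given afterwards.

**Lemma 4.2.** *Let $v_k\in L^2(0,T;H^1(\Omega))$ be bounded in $L^\infty(\Omega_T)$, with $\nabla v_k$ bounded in $L^2(\Omega_T\setminus\Lambda_\varepsilon)$. If $v_k\to v$ in $L^2(\Omega_T)$, then*

$$
\iint_{\Lambda_\varepsilon}\varphi\,\nabla v_k\cdot Z_\varepsilon\to A^*\iint_{\Gamma_T}\varphi[\![v]\!],\qquad\varphi\in C_c^1(\Omega_T).
$$

Take $v_k=\delta_ku_{n,k}$. The lemma shows that the viscous part of $J_{n,k}(\varphi)$ tends to zero for $\varphi\in C_c^1(\Omega_T)$. By Lemma 3.1(ii) and (24), this part is also bounded by $C\|\varphi\|_\infty$. Hence

$$
\iint_{\Lambda_\varepsilon}\varphi\,\kappa_{n,\varepsilon}\theta_{n,k}E_k\cdot Z_\varepsilon\to\iint_{\Gamma_T}\varphi j_n,\qquad\varphi\in C_c(\Omega_T),\tag{26}
$$

and the left-hand side is bounded by $C\|\varphi\|_\infty$.

Let $\varphi\in C_c^1(\Omega_T)$ be supported where all the $\kappa_n$ are positive. Then $\varphi/\kappa_{n,\varepsilon}\to\varphi/\kappa_n$ uniformly, so these functions may be used in (26). Since $\sum_n\theta_{n,k}=1$, summation gives

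$$
\iint_{\Lambda_\varepsilon}\varphi\,E_k\cdot Z_\varepsilon\to\iint_{\Gamma_T}\varphi\sum_n\frac{j_n}{\kappa_n}.
$$

By Lemma 4.2 with $v_k=\Pi(\rho_k)$, the same limit equals $-A^*\iint_{\Gamma_T}\varphi[\![\Pi(\tilde\rho)]\!]$. This proves (4).

*Step 4. Dissipation in the membrane.* Let $j=\sum_nj_n$, $\tilde F=\sum_n\tilde F_n$, and $\tilde E=-\nabla\Pi(\tilde\rho)$ off $\Gamma$. Sum (3) over $n$. By density, the limit satisfies the hypothesis of Lemma 3.3. The right-hand side of (10) for $\rho_k$ converges to that for $\tilde\rho$. Therefore, for $0\le\varphi\in C_c^\infty(\Omega_T)$,

$$
\lim_k\iint_{\Omega_T}\varphi F_k\cdot E_k=\iint_{\Omega_T}\varphi\tilde F\cdot\tilde E-\iint_{\Gamma_T}\varphi j[\![\Pi(\tilde\rho)]\!].\tag{27}
$$

We have $F_k\cdot E_k\ge0$ everywhere. In the membrane, for any $c\in\mathbb R^N$,

$$
F_k\cdot E_k\ge\omega_\varepsilon\sum_n\kappa_{n,\varepsilon}|\theta_{n,k}E_k|^2\ge\sum_n\kappa_{n,\varepsilon}\big(2c_n\theta_{n,k}E_k\cdot Z_\varepsilon-c_n^2\,\omega_\varepsilon|\nabla\chi_\varepsilon|^2\big).
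$$

Multiply by $\varphi$, integrate over $\Lambda_\varepsilon$, and use (24), (26) and (27). Then shrink the support of $\varphi$ towards $\Gamma_T$, keeping its trace fixed and its supremum bounded. The bulk integral in (27) disappears, and we obtain

$$
\sum_n(2c_nj_n-\tilde\kappa_nc_n^2)\le-j[\![\Pi(\tilde\rho)]\!]\quad\text{a.e. on }\Gamma_T.
$$

Outside a single null set this holds for all rational $c$, hence for all $c$. Maximising over $c$ proves (iii).

*Step 5. Two populations.* Where $[\![\Pi(\tilde\rho)]\!]=0$, or where both permeabilities vanish, (iii) gives $j_1=j_2=0$. There we take $\vartheta_n=1/2$.

Elsewhere, define $\vartheta_n$ by (6) for each $n$ with $\tilde\kappa_n>0$. Then (5) becomes

$$
\sum_{n:\,\tilde\kappa_n>0}\tilde\kappa_n\vartheta_n(1-\vartheta_n)\ge0.
$$

If only one permeability is positive, its fraction lies in $[0,1]$, and we take the other fraction to be its complement. If both are positive, (4) gives $\vartheta_1+\vartheta_2=1$. The inequality then reads $(\tilde\kappa_1+\tilde\kappa_2)\vartheta_1\vartheta_2\ge0$, so both fractions are nonnegative. This proves (iv).

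*Step 6. The case $\delta_k=0$.* By Theorem A.2, we can choose a solution with the same $\varepsilon_k$ and viscosity in $(0,1/k)$ that is within $1/k$ of the given solution in each of the following senses:

- for the $u_n$, in a metric for the weak-$*$ topology on bounded sets;
- for $\rho$, in $L^2(\Omega_T)$;
- for $\nabla p$, in $L^2$ on the points at distance at least $\varepsilon_k$ from the boundary of $(0,T)\times(\Omega\setminus\Gamma)$.

The two sequences have the same limits, and the previous steps apply to the viscous one. ∎

*Proof of Lemma 4.2.* Replacing $\varphi\nabla v_k$ by $\nabla(\varphi v_k)$ changes the integral by $O(\varepsilon)$. We may therefore assume that $v_k$ is compactly supported in $\Omega_T$, and omit $\varphi$.

Let $Y'=\mathbb T^{d-1}\times(-1,1)$. For $z\in H^1(Y')$, put

$$
\mathcal L(z)=\int_Y(A\nabla\chi-A^*e_d)\cdot\nabla z.
$$

This functional vanishes when $z_{|Y}\in H_0^1(Y)$, when $z$ is constant, and when $z=\chi$. It thus depends only on the traces of $z$ on the two faces of $Y$, each modulo constants. The trace and Poincaré inequalities give

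$$
|\mathcal L(z)|\le C\|\nabla z\|_{L^2(Y'\setminus Y)}.
$$

Hence $\mathcal L(z)=-\int_{Y'\setminus Y}W\cdot\nabla z$ for some $W\in L^2(Y'\setminus Y)^d$. Set $W=A\nabla\chi-A^*e_d$ in $Y$ and $W=0$ for $|y_d|>1$. Extended periodically, $W$ is divergence free in $\mathbb R^d$.

It follows that $\iint W(x/\varepsilon)\cdot\nabla v_k=0$. The part of this integral outside the membrane is $O(\sqrt\varepsilon)$, by the Cauchy–Schwarz inequality. Therefore

$$
\iint_{\Lambda_\varepsilon}\nabla v_k\cdot Z_\varepsilon=A^*\int_0^T\!\!\int_\Sigma\big(v_{k|x_d=\varepsilon/2}-v_{k|x_d=-\varepsilon/2}\big)+O(\sqrt\varepsilon).
$$

For $\varepsilon<r<L/2$, the gradient bound gives

$$
\Big\|v_{k|x_d=\varepsilon/2}-\frac1r\int_r^{2r}v_k\,dx_d\Big\|_{L^2((0,T)\times\Sigma)}\le C\sqrt r.
$$

The limit $v$ belongs to $L^2(0,T;H^1(\Omega\setminus\Gamma))$ and satisfies the same estimate with its trace at $0^+$. Letting $k\to\infty$ and then $r\to0$ proves convergence of the upper traces. The lower traces are treated in the same way. ∎

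**Remark 4.3.** Assumption (A-mob) was used only for the compactness of $\nabla p_k$ and for (25). For arbitrary positive tissue mobilities, statements (ii) and (iii) remain true, and so does (3) with the limit fluxes $\tilde F_n$. These satisfy $\sum_n\tilde F_n/\mu_{n,i}=-\nabla\Pi(\tilde\rho)$ in $\tilde\Omega_i$.

**Remark 4.4.** The theorem also covers a coupling with matrix-degrading enzymes, of the kind proposed in [3, 4]. Let $\kappa_{n,\varepsilon}=f_n(c)$, with $f_n\ge0$ continuous, where

$$
\partial_tc-\Delta c=\sum_n\alpha_nu_n\quad\text{in }\Omega_T.
$$

Here the $\alpha_n$ are constants, and $c$ has zero initial and boundary values. The function $f_n$ may vanish below a threshold.

Bounded sources give a uniform Hölder bound for $c$ on $\overline{\Omega_T}$ [14, Chapter III, §10]. Hence weak-$*$ convergence of the sources implies uniform convergence of $c$. For $\delta>0$, the fixed point argument of Theorem A.1 therefore still applies, with $c$ computed from the truncated densities. Assumption (A-perm) holds along a subsequence. Theorem 1.1 then gives the coupled limit with $\tilde\kappa_n=A^*f_n(\tilde c)$, where $\tilde c$ has source $\sum_n\alpha_n\tilde u_n$.

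## 5 Conclusions and perspectives

We have justified the interface conditions of [10] for populations driven by a common pressure, in every dimension. For two populations with constant tissue mobilities, this answers the question raised in [4] and gives the separate laws (6). For more populations, the membrane may distinguish all of them, but each tissue may have only two mobility classes.

With three or more distinct mobilities in one tissue, we obtain the interface conditions but not the individual Darcy laws (25). We do not treat the additional self-pressures considered in [10]. We also do not prove uniqueness for (2) or strong convergence of the individual densities. Finally, the incompressible limit of (2) would need new control of the pressure in time, since Step 1 of Proposition 4.1 uses a fixed pressure law.

## Appendix A. Existence of weak solutions of the thin layer problem

**Theorem A.1.** *For $\varepsilon,\delta>0$, Problem (1) has a weak solution. Assumption (A-mob) is not needed.*

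*Proof.* For $v\in L^2(\Omega_T)^N$, set

$$
\hat v_n=\frac{u_H\,(v_n)_+}{\max\big(u_H,\sum_l(v_l)_+\big)},\qquad r=\sum_n\hat v_n\in[0,u_H].
$$

Solve successively the linear, uniformly parabolic problems

$$
\partial_t\rho-\nabla\cdot\Big(\omega\Big(\delta+P'(r)\sum_n\mu_n\hat v_n\Big)\nabla\rho\Big)=\sum_n\hat v_nG_n(r),
$$

$$
\partial_tu_n-\nabla\cdot\big(\omega(\delta\nabla u_n+\mu_n\hat v_nP'(r)\nabla\rho)\big)=\hat v_nG_n(r),
$$

with no-flux conditions and initial data $\sum_nu_n^0$ and $u_n^0$. The difference $z=\sum_nu_n-\rho$ solves $\partial_tz=\nabla\cdot(\delta\omega\nabla z)$ with zero data. Hence $\rho=\sum_nu_n$.

Energy estimates bound $u_n$ in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, independently of $v$. The map $v\mapsto u$ therefore has relatively compact range in $L^2(\Omega_T)^N$. It is also continuous. Indeed, convergence of $v$ gives bounded convergence in measure of the coefficients, and the limiting linear problems have unique solutions. Schauder's theorem gives a fixed point $u=v$.

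At the fixed point, $\hat v_n=0$ where $u_n<0$. Testing with $\min(u_n,0)$ gives $u_n\ge0$. Where $\rho>u_H$ we then have $r=u_H$, so the source in the equation for $\rho$ is nonpositive. Testing with $(\rho-u_H)_+$ gives $\rho\le u_H$. Thus $\hat v=u$, and (8) holds. ∎

**Theorem A.2.** *Fix $\varepsilon>0$. In addition to the assumptions of Section 2, suppose that the $\kappa_{n,\varepsilon}$ are positive constants taking at most two values. Every sequence of weak solutions with $0<\delta\to0$ has a subsequence converging to a weak solution of (1) with $\delta=0$. The $u_n$ converge weakly-$*$, $\rho$ converges in $L^2(\Omega_T)$, and $\nabla p$ converges in $L^2_{\rm loc}((0,T)\times\Omega_{i,\varepsilon})$ for $i=1,2,3$.*

We call these limits *vanishing viscosity solutions*.

*Proof.* For fixed $\varepsilon$, the coefficient $\omega m$ is bounded below. By Lemma 3.1, $p$ is bounded in $L^2(0,T;H^1(\Omega))$ and $F_n$ is bounded in $L^2(\Omega_T)$. Every ball contained in one of the three subdomains is admissible and carries at most two mobilities. Proposition 4.1 gives the strong convergences. Together with Lemma 3.1(iii), it identifies the weak limit of $F_n$ as $-\omega\mu_nu_n\nabla p$ almost everywhere. We can therefore pass to the limit in (8). ∎

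## References

[1] H. W. Alt, S. Luckhaus. Quasilinear elliptic-parabolic differential equations. *Math. Z.* 183 (1983).

[2] M. Bertsch, M. E. Gurtin, D. Hilhorst, L. A. Peletier. On interacting populations that disperse to avoid crowding: preservation of segregation. *J. Math. Biol.* 23 (1985).

[3] M. A. J. Chaplain, C. Giverso, T. Lorenzi, L. Preziosi. Derivation and application of effective interface conditions for continuum mechanical models of cell invasion through thin membranes. *SIAM J. Appl. Math.* 79 (2019).

[4] G. Ciavolella, N. David, A. Poulain. Effective interface conditions for a porous medium type problem. arXiv:2105.02063.

[5] N. David. Phenotypic heterogeneity in a model of tumour growth: existence of solutions and incompressible limit. *Comm. Partial Differential Equations* 48 (2023).

[6] P.-É. Druet, K. Hopf, A. Jüngel. Hyperbolic–parabolic normal form and local classical solutions for cross-diffusion systems with incomplete diffusion. *Comm. Partial Differential Equations* 48 (2023).

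[7] C. Elbar. Global existence for a system without self-diffusion and different mobilities. arXiv:2604.14775.

[8] I. Fonseca, S. Müller, P. Pedregal. Analysis of concentration and oscillation effects generated by gradients. *SIAM J. Math. Anal.* 29 (1998).

[9] P. Gérard. Microlocal defect measures. *Comm. Partial Differential Equations* 16 (1991).

[10] C. Giverso, T. Lorenzi, L. Preziosi. Effective interface conditions for continuum mechanical models describing the invasion of multiple cell populations through thin membranes. arXiv:2104.12421.

[11] P. Gwiazda, B. Perthame, A. Świerczewska-Gwiazda. A two-species hyperbolic–parabolic model of tissue growth. *Comm. Partial Differential Equations* 44 (2019).

[12] K. Hopf, A. Jüngel. Convergence of a finite-volume scheme and dissipative measure-valued–strong stability for a hyperbolic–parabolic cross-diffusion system. *Numer. Math.* (2025).

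[13] O. Kedem, A. Katchalsky. Thermodynamic analysis of the permeability of biological membranes to non-electrolytes. *Biochim. Biophys. Acta* 27 (1958).

[14] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva. *Linear and Quasi-linear Equations of Parabolic Type.* AMS, 1968.

[15] P.-L. Lions, B. Perthame, E. Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. *J. Amer. Math. Soc.* 7 (1994).

[16] F. Murat. L'injection du cône positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$. *J. Math. Pures Appl.* 60 (1981).

[17] M. Neuss-Radu, W. Jäger. Effective transmission conditions for reaction-diffusion processes in domains separated by an interface. *SIAM J. Math. Anal.* 39 (2007).

[18] E. Yu. Panov. Existence and strong pre-compactness properties for entropy solutions of a first-order quasilinear equation with discontinuous flux. *Arch. Ration. Mech. Anal.* 195 (2010).

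[19] B. Perthame. *Kinetic Formulation of Conservation Laws.* Oxford University Press, 2002.

[20] B. C. Price, X. Xu. Global existence theorem for a model governing the motion of two cell populations. *Kinet. Relat. Models* 13 (2020).

[21] E. Sanchez-Palencia. Problèmes de perturbations liés aux phénomènes de conduction à travers des couches minces de grande résistivité. *J. Math. Pures Appl.* 53 (1974).

[22] J. Skrzeczkowski. Global solutions to cross-diffusion systems with independent advections in one dimension. arXiv:2603.20153.

[23] L. Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990).
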